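\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\hfill$\blacksquare$\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Teich}{\operatorname{\mathsf{Teich}}}
\newcommand{\Comp}{\operatorname{\mathsf{Comp}}}
\newcommand{\Symp}{\operatorname{\mathsf{Symp}}}
\newcommand{\Hyp}{\operatorname{\mathsf{Hyp}}}
\newcommand{\Per}{\operatorname{\mathsf{Per}}}
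\newcommand{\Diff}{\operatorname{\mathsf{Diff}}}
\newcommand{\Pos}{\operatorname{Pos}}

\begin{document}

\begin{center}
{\LARGE\bf Symplectic structures on hyperk\"ahler\\[2mm]
manifolds without global Torelli}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a hyperk\"ahler manifold of maximal holonomy, and $q$ its
Bogomolov--Beauville--Fujiki form. Amerik and Verbitsky showed that,
within a deformation class of hyperk\"ahler structures, a K\"ahler form
is determined up to isotopy by its cohomology class $v$, and that the
classes which occur are those with $q(v,v)>0$. Their proof uses the
global Torelli theorem and the theory of MBM classes. We give a short
proof which uses neither. The complex structures for which the
$(1,1)$-part of $v$ lies in the positive cone cut out a non-empty
spherical cap on every twistor line, and therefore form a connected set.
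A generic member of this set is tamed by a symplectic form in the class
$v$, and by Moser's theorem the isotopy class of this form is locally
constant.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the main result}

Let $M$ be a compact manifold, $\Symp$ the set of its symplectic forms,
and $\Diff_0$ the identity component of its diffeomorphism group. All
spaces of tensors carry the $C^\infty$-topology, and tensors in the same
$\Diff_0$-orbit are called {\bf isotopic}. Isotopy classes of symplectic
forms make up {\bf the symplectic Teichm\"uller space}
$\Teich_s:=\Symp/\Diff_0$. Taking cohomology classes gives {\bf the
symplectic period map} $\Per_s:\Teich_s\to H^2(M,\R)$.

Suppose now that $M$ is hyperk\"ahler of maximal holonomy, and let $\Hyp$
be the space of hyperk\"ahler structures $(g,I,J,K)$ on $M$. Sending such
a structure to its K\"ahler form $\omega_I$ defines a map
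$\Hyp\to\Teich_s$. Its image $\Teich_k$ is the Teichm\"uller space of
symplectic structures {\bf of K\"ahler type}. The image of a connected
component of $\Hyp$ will be called {\bf a deformation component} of
$\Teich_k$. We give a new proof of the following theorem of Amerik and
Verbitsky (\cite[Theorems 1.1 and 5.1]{AV1}).

\begin{theorem}\label{main}
Let $M$ be a hyperk\"ahler manifold of maximal holonomy, and $q$ its
Bogomolov--Beauville--Fujiki form. On each deformation component of
$\Teich_k$, the map $\Per_s$ is an open embedding with image
\[
P:=\{v\in H^2(M,\R)\ \mid\ q(v,v)>0\}.
\]
\end{theorem}

\begin{pf} See Theorem \ref{final}. \end{pf}

The idea is to ask a symplectic form only to tame a complex structure,
rather than to be K\"ahler for it. Its class then need not be of type
$(1,1)$, and the complex structures available for a given class become so
plentiful that they meet every twistor line. This makes it easy to connect
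them.

\begin{remark}\label{components}
The statement in \cite{AV1} speaks of ``connected components'' of
$\Teich_k$, and the proof there treats these as deformation components.
Indeed, its Step 3 uses the period map of hyperk\"ahler structures as an
isomorphism, which it is on one connected component, and takes the image
of that component to be the component of $\Teich_k$ in question. Theorem
\ref{main} is thus the whole of what that proof establishes. If the words
are read in the sense of point-set topology, one needs in addition that
two deformation components which meet are equal. This is equivalent to
$\Teich_k$ being Hausdorff (Corollary \ref{hausdorff}). That additional
assertion is not addressed by the proof in \cite{AV1}, and we do not
prove it here.
\end{remark}

\subsection{Symplectic structures and Torelli theorems}

All isotopies in this paper come from the following result.

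\begin{theorem}[Moser, \cite{Mo}]\label{moser}
On a compact manifold, the members of a smooth path of cohomologous
symplectic forms are isotopic.
\end{theorem}

It follows that $\Teich_s$ is a possibly non-Hausdorff manifold, and that
$\Per_s$ is a local diffeomorphism (\cite[Proposition 3.1]{FH}).

To pass from this local statement to a global one, Amerik and Verbitsky
first determine the Teichm\"uller space of hyperk\"ahler structures
(\cite[Theorem 4.9]{AV1}). This takes the global Torelli theorem \cite{V},
information on non-separable points of the complex Teichm\"uller space,
and the description of all K\"ahler cones by MBM classes \cite{AV2}, which
rests on the deformation theory of rational curves. The proof of global
Torelli has been shortened by Huybrechts \cite{H2} and Looijenga \cite{L};
both still need to control limits of graphs of isomorphisms. For K3
surfaces, uniqueness of K\"ahler-type forms in a given class, up to
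homologically trivial diffeomorphisms, is proved in \cite{T},
\cite{EV2} and \cite{LN}, again through the Torelli theorem.

We use none of these results. Apart from Moser's theorem, we need Yau's
theorem, the form $q$, local deformation theory, and Huybrechts'
description of the K\"ahler cone in Picard rank zero. All of these are
already prerequisites for the proofs of global Torelli just mentioned.

Several of our steps have earlier sources. Perturbing to a generic tamed
complex structure, and adding a form of type $(2,0)+(0,2)$ to a K\"ahler
form, is the method of Entov and Verbitsky for symplectic packings
(\cite{EV1}, building on \cite{LMS}; see also \cite{LZ}). The constancy of
the isotopy class of a taming form along a path of complex structures is
used in \cite[Lemma 2.10]{T} and \cite[Section 2.2]{LN}. The removal of
subsets of codimension two also ends the proof in \cite{AV1}. For K3
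surfaces, Li and Ning \cite{LN} use twistor discs to study the counterpart
in the period domain of our set $\cT_v$. What appears to be new is
Proposition \ref{cap}, which obtains connectedness directly in the
Teichm\"uller space and so makes global Torelli unnecessary.

\section{Hyperk\"ahler manifolds: standard facts}

This section collects the background that we need; see \cite{B} and
\cite{H1} for details.

\subsection{Hyperk\"ahler structures and the BBF form}

\begin{definition}
{\bf A hyperk\"ahler structure} on $M$ consists of a Riemannian metric $g$
and complex structures $I,J,K$ with $IJ=-JI=K$, for each of which $g$ is
K\"ahler. We write $\omega_I=g(I\cdot,\cdot)$, and likewise for $J$ and
$K$. The structure has {\bf maximal holonomy} if $\pi_1(M)=0$ and
$H^{2,0}(M,I)$ is spanned by the holomorphic symplectic form
$\omega_J+\sqrt{-1}\,\omega_K$.
\end{definition}

From now on $M$ is compact of real dimension $4n$, and hyperk\"ahler
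structures have maximal holonomy. The group $SO(3)$ acts on $\Hyp$ by
rotating the triple $(I,J,K)$, and $\R^{>0}$ acts by rescaling $g$. Both
groups are connected, so they preserve each connected component of $\Hyp$.
Along an $SO(3)$-orbit the first complex structure runs through {\bf the
twistor line} $\{aI+bJ+cK\mid a^2+b^2+c^2=1\}$.

\begin{theorem}[\cite{B}, \cite{F}]\label{bbf}
There is a deformation-invariant symmetric form $q$ of signature
$(3,b_2-3)$ on $H^2(M,\R)$, {\bf the BBF form}, with the following
properties.\footnote{Up to a positive factor, $q$ depends only on the
smooth manifold $M$. Indeed, \cite{F} also gives
$\int_M p_1(M)\eta^{2n-2}=-C'q(\eta,\eta)^{n-1}$, where $C'>0$ by the
Chern--Weil formula for a Ricci-flat metric, so $q$ can be read off from
the ratio of the two integrals.}
\begin{description}
\item[(i)] $\int_M\eta^{2n}=Cq(\eta,\eta)^n$ for a constant $C>0$ and all
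$\eta\in H^2(M,\R)$.
\item[(ii)] For any hyperk\"ahler structure, the classes
$[\omega_I],[\omega_J],[\omega_K]$ are pairwise orthogonal and have the
same positive square, and the space of real $(1,1)$-classes on $(M,I)$ is
$H^{1,1}_I=\langle[\omega_J],[\omega_K]\rangle^\perp$.
\end{description}
\end{theorem}

We write $v^{1,1}_I$ for the orthogonal projection of $v\in H^2(M,\R)$ to
$H^{1,1}_I$. The vectors of positive square in $H^{1,1}_I$ form two
opposite convex cones. The one containing the K\"ahler classes is {\bf the
positive cone} $\Pos(I)$.

\subsection{K\"ahler classes and local deformations}

Let $\Comp$ be the space of complex structures of K\"ahler type on $M$ for
which $H^{2,0}$ is spanned by a holomorphic symplectic form, and put
$\Teich:=\Comp/\Diff_0$. The projection $\Comp\to\Teich$ is open, being a
quotient by a group action. We use the same letter for a complex structure
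and its image in $\Teich$, and denote by $\pi:\Hyp\to\Teich$ the map
$(g,I,J,K)\mapsto I$.

\begin{definition}
A complex structure $I$ is {\bf generic} if $H^{1,1}_I\cap H^2(M,\Z)=0$.
The set of generic points of a subset $U\subset\Teich$ is denoted by
$U^\circ$.
\end{definition}

We quote three theorems.

\begin{theorem}[Calabi--Yau; \cite{Y}, \cite{B}]\label{yau}
For any $I\in\Comp$ and any K\"ahler class $\kappa$ on $(M,I)$, there is a
hyperk\"ahler structure $(g,I,J,K)$ with $[\omega_I]=\kappa$. It is unique
up to a rotation of the pair $(J,K)$.
\end{theorem}

\begin{theorem}[local Torelli; \cite{Ku}, \cite{B}]\label{local}
Each point of $\Teich$ has an open neighbourhood which is a ball $B$, the
base of its Kuranishi family $(I_t)_{t\in B}$. The map
$t\mapsto H^{2,0}(M,I_t)$ is a biholomorphism from $B$ onto an open subset
of the quadric $\{q(l,l)=0\}\subset\mathbb PH^2(M,\C)$.
\end{theorem}

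\begin{theorem}[Huybrechts; \cite{H1}, see also {\cite[Section 5]{H2}}]
\label{cone}
If $I\in\Comp$ is generic, then every class in $\Pos(I)$ is K\"ahler.
\end{theorem}

The next two lemmas are well known. We include their proofs to make clear
that no global result is involved.

\begin{lemma}\label{forget}
The map $\pi$ has continuous local sections. The connected components of
$\Hyp$ are the preimages of the connected components of $\Teich$.
\end{lemma}

\begin{pf}
Let $B$ be as in Theorem \ref{local}. By Kodaira--Spencer stability
\cite{KS}, the pairs $(t,\kappa)$ with $\kappa$ a K\"ahler class for $I_t$
form an open subset of the vector bundle over $B$ with fibres
$H^{1,1}_{I_t}$. This subset has non-empty convex fibres, so it is
connected. The metric of Theorem \ref{yau} depends continuously on
$(t,\kappa)$, by uniqueness and the implicit function theorem for the
Monge--Amp\`ere equation, whose linearization is the Laplacian. The
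choices of $(J,K)$ form a circle bundle over the set of pairs. This gives
local sections and, since $\Diff_0$ is connected, shows that $\pi^{-1}(B)$
is connected. Hence the component of $\Hyp$ containing $\pi^{-1}(I)$ is a
locally constant function of $I\in\Teich$.
\end{pf}

\begin{lemma}\label{generic}
If $U\subset\Teich$ is open and connected, then $U^\circ$ is connected and
dense in $U$.
\end{lemma}

\begin{pf}
Let $B\subset U$ be a small coordinate ball. A non-zero integral class
$\lambda$ is of type $(1,1)$ exactly when it is orthogonal to $H^{2,0}$.
By Theorem \ref{local}, this happens on the zero set of a holomorphic
function $f_\lambda\not\equiv0$ on $B$. There are countably many
$\lambda$, so $B^\circ$ is dense in $B$. The complex line through two
points of $B^\circ$ meets $B$ in a disc, on which each $f_\lambda$ has
countably many zeros. A disc with a countable set removed is connected,
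hence so is $B^\circ$. A locally constant function on $U^\circ$ is
therefore constant on each $B^\circ$. By density it extends to a locally
constant function on $U$, so it is constant.
\end{pf}

\section{Taming forms and twistor lines}

Fix a connected component $\cH$ of $\Hyp$. Let $\cS\subset\Teich_k$ be the
corresponding deformation component, and put $\cT:=\pi(\cH)$. By Lemma
\ref{forget}, $\cT$ is a connected component of $\Teich$ and
$\cH=\pi^{-1}(\cT)$. For $v\in H^2(M,\R)$, set
\[
\cT_v:=\{I\in\cT\ \mid\ v^{1,1}_I\in\Pos(I)\}.
\]

\begin{proposition}\label{cap}
If $q(v,v)>0$, then $\cT_v$ is non-empty, open and connected.
\end{proposition}

\begin{pf}
Given $h=(g,I,J,K)\in\cH$, let $W$ be the span of
$[\omega_I],[\omega_J],[\omega_K]$, and $e\in W$ the unit vector in the
direction of $[\omega_I]$. The form $q$ is positive definite on $W$ and
negative definite on $W^\perp$; on both we write $|x|=|q(x,x)|^{1/2}$.
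Decompose $v=w+u$ with $w\in W$ and $u\in W^\perp$. Then
$H^{1,1}_I=\R e\oplus W^\perp$ and $v^{1,1}_I=q(w,e)e+u$. Therefore $h$
belongs to $\cH_v:=\pi^{-1}(\cT_v)$ if and only if
\begin{equation}\label{ineq}
q(w,e)>|u|.
\end{equation}
In particular $\cH_v$ is open, and so is $\cT_v$, because $\pi$ has local
sections.

When $h$ is rotated by $SO(3)$, the data $W,w,u$ stay fixed, and $e$ runs
over the unit sphere of $W$. The hypothesis $q(v,v)>0$ says that
$|w|>|u|$, so \eqref{ineq} defines a non-empty spherical cap. The preimage
of this cap under the circle bundle $SO(3)\to S^2$ is connected. Thus
\emph{every $SO(3)$-orbit in $\cH$ meets $\cH_v$ in a non-empty connected
set}.

Suppose that $\cH_v$ is the disjoint union of open sets $U_1$ and $U_2$.
Each orbit meets exactly one of them, so $\cH$ is the disjoint union of
the open sets $SO(3)\cdot U_1$ and $SO(3)\cdot U_2$. One of these must be
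empty. Hence $\cH_v$ is connected, and so is its image $\cT_v$.
\end{pf}

\begin{definition}
A real 2-form $\omega$ {\bf tames} $I$ if $\omega(x,Ix)>0$ for all
non-zero tangent vectors $x$.
\end{definition}

A taming form is non-degenerate. The condition is convex in $\omega$ and,
as $M$ is compact, open in both $\omega$ and $I$. For a hyperk\"ahler
structure one has $\omega_J(x,Ix)=\omega_K(x,Ix)=0$, so adding a linear
combination of $\omega_J$ and $\omega_K$ to a form does not affect whether
it tames $I$.

\begin{lemma}\label{tame}
Let $I\in\cT$ and $v\in H^2(M,\R)$.
\begin{description}
\item[(i)] If a closed form in the class $v$ tames $I$, then $I\in\cT_v$
and $q(v,v)>0$.
\item[(ii)] If $I\in\cT_v^\circ$, then $I$ is tamed by a closed form in
the class $v$ which represents a point of $\cS$.
\end{description}
\end{lemma}

\begin{pf}
For any $(g,I,J,K)\in\cH$ extending $I$, we can write
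$v=v^{1,1}_I+b[\omega_J]+c[\omega_K]$ with $b,c\in\R$.

(i) Let $\omega$ be the given form. All forms on the segment from
$\omega_I$ to $\omega-b\omega_J-c\omega_K$ tame $I$, so they are
symplectic. By Theorem \ref{bbf}(i), no class on the segment from
$[\omega_I]$ to $v^{1,1}_I$ has square zero. Hence $v^{1,1}_I\in\Pos(I)$,
and $q(v,v)\geq q(v^{1,1}_I,v^{1,1}_I)>0$.

(ii) By Theorems \ref{cone} and \ref{yau}, we may choose the hyperk\"ahler
structure so that $[\omega_I]=v^{1,1}_I$. Then
$\omega:=\omega_I+b\omega_J+c\omega_K$ lies in the class $v$ and tames
$I$. Put $r=\sqrt{1+b^2+c^2}$. The form $\omega$ is the K\"ahler form of
the metric $rg$ and the complex structure $(I+bJ+cK)/r$. Since $\cH$ is
preserved by rotation and rescaling, $\omega$ represents a point of $\cS$.
\end{pf}

\section{Teichm\"uller space of symplectic structures of K\"ahler type}

We keep the notation of the previous section, and prove Theorem \ref{main}
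in a slightly more precise form.

\begin{theorem}\label{final}
The deformation component $\cS$ consists of the isotopy classes of all
closed 2-forms which tame some complex structure in $\cT$. It is open in
$\Teich_s$, and $\Per_s:\cS\to P$ is a diffeomorphism.
\end{theorem}

\noindent{\bf Proof. Step 1:}
Fix $v\in P$. For $I\in\cT_v^\circ$, the closed forms in the class $v$
which tame $I$ make up a convex set, so they are all isotopic by Theorem
\ref{moser}. By Lemma \ref{tame}(ii) such forms exist, and their isotopy
class $\sigma(I)$ belongs to $\cS$. Pulling $I$ back by an element of
$\Diff_0$ pulls back these forms and does not change $\sigma(I)$. We have
defined a map
\[
\sigma:\ \cT_v^\circ\longrightarrow\cS\cap\Per_s^{-1}(v).
\]

\noindent{\bf Step 2:}
A form which tames $I$ also tames all nearby complex structures, so
$\sigma$ is locally constant. Its domain is non-empty and connected, by
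Proposition \ref{cap} and Lemma \ref{generic}. Hence $\sigma$ takes a
single value $s(v)\in\cS$, and $\Per_s(s(v))=v$.

\medskip

\noindent{\bf Step 3:}
Let $\omega$ be any closed form which tames some $I\in\cT$, and put
$v=[\omega]$. Generic points are dense in $\cT$, so $\omega$ also tames a
generic $I'\in\cT$. By Lemma \ref{tame}(i), $v\in P$ and
$I'\in\cT_v^\circ$. The isotopy class of $\omega$ is therefore
$\sigma(I')=s(v)$.

\medskip

\noindent{\bf Step 4:}
Let $\cS'\subset\Teich_s$ be the set of isotopy classes of closed forms
taming some $I\in\cT$. It is open, because taming is an open condition.
Since $\omega_I$ tames $I$, we have $\cS\subset\cS'$, while Steps 3 and 2
give $\cS'\subset s(P)\subset\cS$. So the three sets coincide, and $s$ is
inverse to $\Per_s|_{\cS}$. Thus $\Per_s:\cS\to P$ is a bijective local
diffeomorphism.
\hfill$\blacksquare$

\medskip

Finally, we record what this gives for connected components in the
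point-set sense (see Remark \ref{components}).

\begin{corollary}\label{hausdorff}
Let $X$ be a connected component of the topological space $\Teich_k$. Then
$\Per_s:X\to P$ is a surjective local diffeomorphism, and the following
are equivalent: (i) $X$ is a single deformation component; (ii) $\Per_s$
is injective on $X$; (iii) $X$ is Hausdorff.
\end{corollary}

\begin{pf}
The set $P$ is homotopy equivalent to $S^2$, hence connected. By Theorem
\ref{final}, deformation components are open and connected, so $X$ is a
union of some of them. This gives the first assertion, and
(i)$\,\Rightarrow\,$(ii)$\,\Rightarrow\,$(iii) is clear. Two deformation
components in $X$ are the images of continuous sections $s_1,s_2:P\to X$
of a local diffeomorphism, so the set $\{s_1=s_2\}$ is open. If $X$ is
Hausdorff, this set is also closed, and the two deformation components
are equal or disjoint. As $X$ is connected, it contains only one.
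\end{pf}

\end{document}
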